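\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsfonts,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lma}{Lemma}
\newtheorem{rmk}{Remark}
\newtheorem{prop}{Proposition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}

\begin{document}

\begin{center}
\textbf{\Large A short proof of the Bernstein type inequality for weakly dependent sequences}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip10pt

\begin{center}
\textbf{Abstract}
\end{center}

We give a short proof of the maximal inequality of Merlev\`ede, Peligrad and Rio for sums of $\tau$-mixing random variables with semiexponential tails and mixing rates. Their Cantor-type construction is replaced by an average over the translates of a periodic pattern of blocks. This reduces the problem to a single recursive inequality for the Laplace transform, and it removes a logarithmic factor from the bound. We also show that, for deviations below the order of the standard deviation, the original statement needs a factor larger than one in front of its Gaussian term.

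\section{Introduction}

Let $X_1,X_2,\ldots$ be centered real random variables with partial sums $S_n$. Suppose first that they are independent, with tails at most $\exp(1-t^{\gamma})$ for some $\gamma$ in $]0,1[$. Then $\P(|S_n|\geq x)$ is controlled by a Gaussian term plus a term $n\exp(-x^{\gamma}/C)$, which accounts for one large summand (see Borovkov (2000)). For variances of order one, the Gaussian term prevails up to $x$ of order $n^{1/(2-\gamma)}$.

Suppose now that the variables are dependent, with mixing coefficients at most $\exp(-ck^{\gamma_1})$ and tails at most $\exp(1-t^{\gamma_2})$, and that $1/\gamma:=1/\gamma_1+1/\gamma_2>1$. The Fuk--Nagaev inequality of Rio (2000, Theorem 6.2) then gives a Gaussian bound only up to the smaller order $n^{(1+\gamma)/(2+\gamma)}$. The full range was reached by Merlev\`ede, Peligrad and Rio (2011), cited below as MPR. Their Theorem 1 asserts that, for $n\geq4$ and $x>0$,
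\begin{align}
\P\Bigl(\max_{j\leq n}|S_j|\geq x\Bigr)&\leq n\exp\Bigl(-\frac{x^{\gamma}}{C_1}\Bigr)+\exp\Bigl(-\frac{x^2}{C_2(1+nV)}\Bigr)\notag\\
&\quad+\exp\Bigl(-\frac{x^2}{C_3n}\exp\Bigl(\frac{x^{\gamma(1-\gamma)}}{C_4(\log x)^{\gamma}}\Bigr)\Bigr),\label{MPR}
\end{align}
where $V$ is the variance parameter defined in (\ref{V}) and the constants depend only on $c$, $\gamma$ and $\gamma_1$.

The proof in MPR has three stages. The Laplace transform is first estimated on a Cantor-type set containing half of the indices of a block. This construction is then repeated on the indices left over, again and again, and the resulting sums are recombined together with the differences between their truncations. Finally the blocks are coupled with independent ones. Cantor-type sets are also the main tool in Merlev\`ede, Peligrad and Rio (2009), in Banna, Merlev\`ede and Youssef (2016) and, recently, in Xu, Guerrier, Li and Ke (2026). We know of no proof of the bound in MPR which avoids them.

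The purpose of this paper is to replace the first two stages by one elementary step. Consider a periodic pattern in which blocks of length $b$ alternate with gaps of length $g$. Every integer lies in a block for exactly $b$ of the $b+g$ translates of the pattern. Hence a sum over an interval is $1+g/b$ times an average of sums over separated blocks, and \emph{no index is left over}. By H\"older's inequality, inserting the gaps costs only a factor $1+g/b$ in the argument of the Laplace transform. We do this once at each dyadic scale. Since $\gamma<1$, the ratios $g/b$ can be chosen with a bounded sum, so that the total cost is a constant.

Writing a dependent sum as an average of sums of independent terms is an idea of Hoeffding (1963, Section 5), extended to fractional covers by Janson (2004). Hang and Steinwart (2017) apply it, at one scale, to mixing processes. Translating a periodic pattern is also familiar from the shifting strategy of Hochbaum and Maass (1985). From MPR we keep the dyadic scales, the truncation level which varies with the scale, the way of decoupling Laplace transforms and the last stage of the proof. None of their results is used. Apart from textbook facts, we rely only on the coupling lemma of Dedecker and Prieur (2004), which MPR also use.

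Inequality (\ref{MPR}) needs a small correction. As printed, it fails for $x=\varepsilon\sqrt n$ with $\varepsilon$ small, even for independent signs. We prove it as printed, and indeed without the logarithm, for $x^2\geq50nV$. For the remaining values of $x$ we prove it with a factor $2$, or any factor larger than one, in front of the second term.

\section{Main results}

We begin with the dependence coefficients of Dedecker and Prieur (2004). For a $\sigma$-algebra $\mathcal M$ and an integrable real random variable $Y$ with conditional law $\P_{Y|\mathcal M}$, put
\[
\tau(\mathcal M,Y)=\E\sup_f\Bigl|\int f\,d\P_{Y|\mathcal M}-\E f(Y)\Bigr|,
\]
where $f$ runs over the $1$-Lipschitz functions on $\mathbb R$. Given a sequence $(X_j)_{j\in\mathbb Z}$, let $\mathcal M_p=\sigma(X_j,\,j\leq p)$ and
\begin{equation}\label{tau}
\tau(k)=\sup\ \ell^{-1}\,\tau\bigl(\mathcal M_p,h(X_{j_1},\ldots,X_{j_\ell})\bigr).
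\end{equation}
This supremum is over all $p\in\mathbb Z$, $\ell\geq1$ and $p+k\leq j_1<\cdots<j_\ell$, and all $h:\mathbb R^\ell\to\mathbb R$ such that $|h(z)-h(z')|\leq\sum_i|z_i-z_i'|$.

The hypotheses are those of MPR. For some $c>0$, $\gamma_1>0$ and $\gamma_2\in\,]0,\infty]$,
\begin{gather}
\tau(k)\leq\exp(-ck^{\gamma_1})\quad\text{for every integer }k\geq1,\label{mix}\\
\sup_{i>0}\P(|X_i|>t)\leq\exp(1-t^{\gamma_2})\quad\text{for every }t>0,\label{tail}\\
1/\gamma:=1/\gamma_1+1/\gamma_2>1.\label{gam}
\end{gather}
For $\gamma_2=\infty$, we read (\ref{tail}) as $|X_i|\leq1$ a.s.\ and $1/\gamma_2$ as $0$. With $\varphi_M(z)=(z\wedge M)\vee(-M)$, let
\begin{equation}\label{V}
V=\sup_{M\geq1}\sup_{i>0}\Bigl(\mathrm{Var}\,\varphi_M(X_i)+2\sum_{j>i}\bigl|\mathrm{Cov}(\varphi_M(X_i),\varphi_M(X_j))\bigr|\Bigr).
\end{equation}
We leave aside the case $V=0$, in which all the sums $S_n=X_1+\cdots+X_n$ of a centered sequence vanish.

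\begin{thm}\label{main}
Suppose that the real random variables $(X_j)_{j\in\mathbb Z}$ are centered and satisfy (\ref{mix}), (\ref{tail}) and (\ref{gam}). Then $V<\infty$, and there is a constant $C_0$, depending only on $c$, $\gamma$ and $\gamma_1$, such that for all $n\geq2$ and $x>0$,
\begin{align}
\P\Bigl(\max_{j\leq n}|S_j|\geq x\Bigr)&\leq n\exp\Bigl(-\frac{x^{\gamma}}{C_0}\Bigr)+\theta\exp\Bigl(-\frac{x^2}{C_0nV}\Bigr)\notag\\
&\quad+\exp\Bigl(-\frac{x^2}{C_0n}\exp\Bigl(\frac{x^{\gamma(1-\gamma)}}{C_0}\Bigr)\Bigr),\label{bound}
\end{align}
where $\theta=1$ if $x^2\geq50nV$ and $\theta=2$ otherwise.
\end{thm}

\begin{rmk}
Take all the constants in (\ref{MPR}) equal to $C_0$. For $x\geq e$, each term of (\ref{bound}) is at most the corresponding term of (\ref{MPR}), apart from the factor $\theta$. For $x<e$, the first term alone exceeds $1$ as soon as $C_0\geq4$. The value $2$ may be replaced by any $\theta>1$, provided that $C_0\geq50/\log\theta$.
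\end{rmk}

\begin{rmk}\label{counter}
The factor $\theta$ cannot be dropped altogether. For independent symmetric signs, no constants $C_1,\ldots,C_4$ make (\ref{MPR}) true for all $n\geq4$ and $x>1$ (see Section \ref{prcounter}). This factor has no effect on the moderate deviations results which MPR derive from their inequality.
\end{rmk}

\section{Proofs}

The letter $C$ denotes a positive constant which depends only on $c$, $\gamma$ and $\gamma_1$ and may change from line to line. We write $[z]$ for the integer part of $z$ and $|J|$ for the cardinality of $J$, and we put $a=\min(c,1/4)$. All index sets are finite sets of positive integers.

\subsection{Some auxiliary results}

A scale is described by one real parameter $u\geq1$. At scale $u$ we truncate at the level $M=u^{1/\gamma_2}$ and we sum over at most $u^{1/\gamma_1}$ indices. Set
\[
X_i^{(u)}=\varphi_M(X_i)-\E\varphi_M(X_i)\quad\text{and}\quad S^{(u)}(J)=\sum_{i\in J}X_i^{(u)}.
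\]
By (\ref{gam}) and (\ref{V}),
\begin{equation}\label{size}
|S^{(u)}(J)|\leq2|J|u^{1/\gamma_2}\leq2u^{1/\gamma}\quad\text{and}\quad\E\bigl(S^{(u)}(J)^2\bigr)\leq V|J|\qquad\text{if }|J|\leq u^{1/\gamma_1}.
\end{equation}
Since $X_i$ is centered, (\ref{tail}) gives
\begin{equation}\label{trunc}
\E|X_i-X_i^{(u)}|\leq2\,\E(|X_i|-M)_+\leq2e^{-u/2}\int_0^\infty\exp(1-z^{\gamma_2}/2)\,dz\leq Ce^{-u/2}
\end{equation}
(if $\gamma_2=\infty$, the left-hand side is zero).

For $t>0$, define
\[
L(u,t)=\sup_I\frac1{t|I|}\log\E\exp\bigl(tS^{(u)}(I)\bigr),
\]
where $I$ runs over the intervals of integers with $1\leq|I|\leq u^{1/\gamma_1}$. This quantity is finite by (\ref{size}), and nondecreasing in $t$ by Jensen's inequality. As $e^z\leq1+z+z^2$ for $|z|\leq1$, (\ref{size}) also shows that
\begin{equation}\label{base}
L(u,t)\leq tV\quad\text{if }2tu^{1/\gamma}\leq1.
\end{equation}
The following lemma passes from one scale to the next. Its parameter $v$ fixes the length of the gaps.

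\begin{lma}\label{step}
Let $u\geq2$, $0<v\leq u$ and $\rho=1+2(2v/u)^{1/\gamma_1}$. For every $t>0$,
\[
L(u,t)\leq L(u/2,\rho t)+C\exp\bigl(2\rho tu^{1/\gamma}-av\bigr).
\]
\end{lma}

\noindent\textbf{Proof of Lemma \ref{step}.} Let $b=[(u/2)^{1/\gamma_1}]$, $g=[v^{1/\gamma_1}]$ and $s=(1+g/b)t$. Since $[z]\geq z/2$ for $z\geq1$, we have $s\leq\rho t$. Fix an interval $I$ with $1\leq|I|\leq u^{1/\gamma_1}$.

\smallskip
\textit{Step 1. Averaging over the translates.} For $r=1,\ldots,b+g$, let
\[
J_r=I\cap\bigcup_{k\in\mathbb Z}\bigl(r+k(b+g)+\{1,\ldots,b\}\bigr).
\]
Each point of $I$ belongs to exactly $b$ of these sets. Therefore
\begin{equation}\label{average}
tS^{(u)}(I)=\frac1{b+g}\sum_{r}sS^{(u)}(J_r)\quad\text{and}\quad t|I|=\frac1{b+g}\sum_{r}s|J_r|,
\end{equation}
and H\"older's inequality yields
\begin{equation}\label{holder}
\log\E\exp\bigl(tS^{(u)}(I)\bigr)\leq\frac1{b+g}\sum_{r}\log\E\exp\bigl(sS^{(u)}(J_r)\bigr).
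\end{equation}

\smallskip
\textit{Step 2. Decoupling one translate.} The set $J_r$ is a union of intervals $B_j$ with at most $b$ points, at mutual distance at least $g+1>v^{1/\gamma_1}$. Apply Lemma \ref{coupling} of the Appendix at scale $u/2$. It provides independent variables $Y_j$ distributed as $S^{(u/2)}(B_j)$, whose sum $Y$ satisfies $\E|S^{(u/2)}(J_r)-Y|\leq|J_r|e^{-cv}$. Using (\ref{trunc}) at the scales $u$ and $u/2$, we get
\[
\E|S^{(u)}(J_r)-Y|\leq|J_r|\bigl(e^{-cv}+Ce^{-u/4}\bigr)\leq C|J_r|e^{-av}.
\]
Both $S^{(u)}(J_r)$ and $Y$ are bounded in absolute value by $2|J_r|u^{1/\gamma_2}\leq2u^{1/\gamma}$. Hence, by the mean value theorem,
\[
\E\exp\bigl(sS^{(u)}(J_r)\bigr)\leq\E e^{sY}+s|J_r|\,\eta,\quad\text{where }\eta=C\exp\bigl(2su^{1/\gamma}-av\bigr).
\]
Now $\E e^{sY}\geq1$ because $Y$ is centered, and $\log\E e^{sY}\leq s|J_r|L(u/2,s)$ by independence. Thus
\[
\log\E\exp\bigl(sS^{(u)}(J_r)\bigr)\leq s|J_r|\bigl(L(u/2,s)+\eta\bigr).
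\]
Inserting this in (\ref{holder}) and using the second identity in (\ref{average}), we obtain $L(u,t)\leq L(u/2,s)+\eta$. The lemma follows since $s\leq\rho t$. $\diamond$

\medskip

We now iterate Lemma \ref{step} until (\ref{base}) applies.

\begin{prop}\label{laplace}
There are constants $\kappa\in\,]0,1]$ and $D>0$, depending only on $c$, $\gamma$ and $\gamma_1$, such that for all $u\geq1$ and $0<t\leq\kappa u^{1-1/\gamma}$,
\[
L(u,t)\leq Dt\bigl(V+\exp(-t^{-\gamma}/D)\bigr).
\]
\end{prop}

\noindent\textbf{Proof of Proposition \ref{laplace}.} Let $\delta=1/\gamma-1$, which is positive, and define
\[
R=\exp\Bigl(2^{1+1/\gamma_1}\sum_{k\geq0}\bigl(2^{-k/\gamma_1}+2^{-k\delta/\gamma_1}\bigr)\Bigr)\quad\text{and}\quad\kappa=4^{-1/\gamma}a/R.
\]
Put $T=Rt$ and $w=(2T)^{-\gamma}$. The condition on $t$ ensures that $Tu^\delta\leq a/4$ and $w\geq2$. Let $u_k=2^{-k}u$, and let $N$ be the smallest $k\geq0$ such that $u_k\leq w$. Then $u_N\geq1$ and $2Tu_N^{1/\gamma}\leq1$, so that $L(u_N,T)\leq TV$ by (\ref{base}). If $N=0$ we are done. Otherwise, for $0\leq k<N$, choose
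\[
v_k=\max\bigl(w,\,2^{-k\delta}u_k\bigr)\quad\text{and}\quad\rho_k=1+2(2v_k/u_k)^{1/\gamma_1}.
\]
Since $w<u_{N-1}$, we have $u_k\geq2$ and
\[
v_k/u_k\leq\max\bigl(2^{-(N-1-k)},\,2^{-k\delta}\bigr)\leq1.
\]
Thus the relative length of the gaps decreases geometrically as one moves away from the first and last scales, and $\sum_{k<N}(\rho_k-1)\leq\log R$. Consequently the numbers defined by $t_0=t$ and $t_{k+1}=\rho_kt_k$ do not exceed $T$. Moreover, for $k<N$,
\[
2t_{k+1}u_k^{1/\gamma}\leq2Tu^\delta\,2^{-k\delta}u_k\leq av_k/2.
\]
Lemma \ref{step} therefore gives $L(u_k,t_k)\leq L(u_{k+1},t_{k+1})+Ce^{-aw/2}$. Summing over $k$,
\[
L(u,t)\leq RtV+CNe^{-aw/2}.
\]
Finally $N\leq2^N\leq u\leq t^{-1/\delta}$ and $w=(2Rt)^{-\gamma}$. Hence the last term is at most $Dt\exp(-t^{-\gamma}/D)$ for a suitable $D\geq R$. $\diamond$

\subsection{Proof of Theorem \ref{main}}

We first check that $V$ is finite. For $i,k\geq1$, let $\xi=\varphi_M(X_i)$ and $\zeta=\varphi_M(X_{i+k})$. By (\ref{DP}), there is a copy $\zeta^*$ of $\zeta$, independent of $\xi$, such that $\E|\zeta-\zeta^*|\leq\tau(k)$. By the Cauchy--Schwarz and H\"older inequalities,
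\[
\mathrm{Cov}(\xi,\zeta)^2=\bigl(\E\,\xi(\zeta-\zeta^*)\bigr)^2\leq\E|\zeta-\zeta^*|\;\E\bigl(\xi^2|\zeta-\zeta^*|\bigr)\leq2\tau(k)\sup_{j>0}\E|X_j|^3.
\]
So (\ref{mix}) and (\ref{tail}) imply that $V\leq C$.

We turn to (\ref{bound}), and take $C_0\geq50/\log2$. If $x^2<50nV$, the second term is at least $1$. If $x^\gamma\leq C_0\log2$, the first term is at least $1$. We may therefore assume that
\begin{equation}\label{range}
x^2\geq50nV\quad\text{and}\quad x^\gamma>C_0\log2.
\end{equation}
Let $y=x/5$ and $u=y^\gamma$. Both are larger than $1$.

Cut $\{1,\ldots,n\}$ into consecutive intervals $I_1,\ldots,I_m$ of length $[u^{1/\gamma_1}]$, the last one being possibly shorter. Apply Lemma \ref{coupling}, with $v=u$, to the intervals of odd rank and to those of even rank. We obtain variables $Y_j$ distributed as $S^{(u)}(I_j)$, which are independent within each parity class. Let
\[
Z_1=\max_{k\leq m}\Bigl|\sum_{j\leq k,\ j\text{ odd}}Y_j\Bigr|,\qquad Z_2=\max_{k\leq m}\Bigl|\sum_{j\leq k,\ j\text{ even}}Y_j\Bigr|
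\]
and
\[
\Delta=\sum_{i=1}^n|X_i-X_i^{(u)}|+\sum_{j=1}^m|S^{(u)}(I_j)-Y_j|.
\]
By (\ref{size}), an incomplete block contributes at most $2u^{1/\gamma}=2y$ to a truncated partial sum. Hence $\max_{j\leq n}|S_j|\leq2y+\Delta+Z_1+Z_2$. Also $\E\Delta\leq Cne^{-au}$, by (\ref{trunc}) and Lemma \ref{coupling}. Markov's inequality then gives
\begin{equation}\label{split}
\P\Bigl(\max_{j\leq n}|S_j|\geq x\Bigr)\leq Cne^{-au}+q,\quad\text{where }q=\P(Z_1\geq y)+\P(Z_2\geq y).
\end{equation}

To bound $q$, set
\[
W=V+\exp(-u^{1-\gamma}/D)\quad\text{and}\quad t=\min\Bigl(\frac{\kappa u}{y},\frac{y}{2DnW}\Bigr).
\]
Then $t\leq\kappa u^{1-1/\gamma}$, and so $t^{-\gamma}\geq u^{1-\gamma}$. Proposition \ref{laplace}, applied to $(X_i)$ and to $(-X_i)$, shows that $\log\E e^{\pm tY_j}\leq Dt^2W|I_j|$. By Doob's maximal inequality,
\[
q\leq4\exp(-ty+Dt^2nW)\leq4e^{-ty/2}.
\]
On the other hand, $q\leq nV/y^2\leq1/2$ by Kolmogorov's inequality, (\ref{size}) and (\ref{range}). Writing $q=q^{1/3}q^{2/3}$ and using one bound for each factor, we get $q\leq e^{-ty/6}$. Since $W$ is at most twice the larger of its two terms, it follows that
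\begin{equation}\label{q}
q\leq e^{-\kappa u/6}+\exp\Bigl(-\frac{y^2}{24DnV}\Bigr)+\exp\Bigl(-\frac{y^2}{24Dn}\exp\Bigl(\frac{u^{1-\gamma}}{D}\Bigr)\Bigr).
\end{equation}

Recall that $y=x/5$ and $u=(x/5)^\gamma$. For $C_0$ large enough, the last two terms of (\ref{q}) are at most the last two terms of (\ref{bound}) with $\theta=1$. The remaining terms of (\ref{split}) and (\ref{q}) add up to at most $Cn\exp(-x^\gamma/C)$. Since $x^\gamma>C_0\log2$, this is at most $n\exp(-x^\gamma/C_0)$ for $C_0$ large enough. $\diamond$

\subsection{Proof of Remark \ref{counter}}\label{prcounter}

Independent symmetric signs satisfy (\ref{mix}) and (\ref{tail}) for all values of the parameters, and $V=1$. Suppose that (\ref{MPR}) holds. Take $x=\varepsilon\sqrt n$ and let $n\to\infty$. The first and third terms tend to $0$. By Donsker's theorem, a standard Brownian motion $\beta$ would then satisfy
\[
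\P\Bigl(\sup_{s\leq1}|\beta_s|\leq\varepsilon\Bigr)\geq1-\exp(-\varepsilon^2/C_2)\quad\text{for every }\varepsilon>0.
\]
On this event, the three independent increments $\beta_{k/3}-\beta_{(k-1)/3}$, $k=1,2,3$, lie in $[-2\varepsilon,2\varepsilon]$. Its probability is therefore $O(\varepsilon^3)$, which is a contradiction for small $\varepsilon$. $\diamond$

\section{Appendix}

Lemma 5 of Dedecker and Prieur (2004) states the following. Let $Y$ be an integrable real random variable and $\mathcal M$ a $\sigma$-algebra. Let $U$ be uniform on $[0,1]$ and independent of $\mathcal M\vee\sigma(Y)$. Then there is a random variable $Y^*$, measurable with respect to $\mathcal M\vee\sigma(Y,U)$, independent of $\mathcal M$ and distributed as $Y$, such that
\begin{equation}\label{DP}
\E|Y-Y^*|=\tau(\mathcal M,Y).
\end{equation}
Enlarging the probability space, we may assume that it carries independent uniform variables $U_1,U_2,\ldots$, independent of the sequence $(X_i)$. We use (\ref{DP}) in the following standard form.

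\begin{lma}\label{coupling}
Let $u\geq1$ and $v>0$. Let $B_1,\ldots,B_m$ be nonempty index sets such that $\min B_j-\max B_{j-1}\geq v^{1/\gamma_1}$ for $2\leq j\leq m$. Then there are independent random variables $Y_1,\ldots,Y_m$ such that $Y_j$ is distributed as $S^{(u)}(B_j)$ and
\[
\E|S^{(u)}(B_j)-Y_j|\leq|B_j|e^{-cv}.
\]
\end{lma}

\noindent\textbf{Proof of Lemma \ref{coupling}.} Take $Y_1=S^{(u)}(B_1)$. For $j\geq2$, put $p=\max B_{j-1}$ and let $Y_j$ be the variable given by (\ref{DP}) for $S^{(u)}(B_j)$, $\mathcal M_p$ and $U_j$. Since $\varphi_M$ is $1$-Lipschitz, the bound follows from (\ref{tau}) and (\ref{mix}).

The variable $Y_j$ is independent of $\mathcal M_p$, and $(U_1,\ldots,U_{j-1})$ is independent of $\mathcal M_p\vee\sigma(Y_j)$. Hence $Y_j$ is independent of $\mathcal M_p\vee\sigma(U_1,\ldots,U_{j-1})$. As $Y_1,\ldots,Y_{j-1}$ are measurable with respect to this $\sigma$-algebra, the lemma is proved. $\diamond$

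\section*{References}

\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}

\item Banna, M., Merlev\`ede, F. and Youssef, P. (2016). Bernstein-type inequality for a class of dependent random matrices. \textit{Random Matrices Theory Appl.} \textbf{5}, 1650006.

\item Borovkov, A. A. (2000). Estimates for the distribution of sums and maxima of sums of random variables without the Cram\'er condition. \textit{Siberian Math. J.} \textbf{41}, 811--848.

\item Dedecker, J. and Prieur, C. (2004). Coupling for $\tau$-dependent sequences and applications. \textit{J. Theoret. Probab.} \textbf{17}, 861--885.

\item Hang, H. and Steinwart, I. (2017). A Bernstein-type inequality for some mixing processes and dynamical systems with an application to learning. \textit{Ann. Statist.} \textbf{45}, 708--743.

\item Hochbaum, D. S. and Maass, W. (1985). Approximation schemes for covering and packing problems in image processing and VLSI. \textit{J. ACM} \textbf{32}, 130--136.

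\item Hoeffding, W. (1963). Probability inequalities for sums of bounded random variables. \textit{J. Amer. Statist. Assoc.} \textbf{58}, 13--30.

\item Janson, S. (2004). Large deviations for sums of partly dependent random variables. \textit{Random Structures Algorithms} \textbf{24}, 234--248.

\item Merlev\`ede, F., Peligrad, M. and Rio, E. (2009). Bernstein inequality and moderate deviations under strong mixing conditions. In \textit{High Dimensional Probability V}, IMS Collections \textbf{5}, 273--292.

\item Merlev\`ede, F., Peligrad, M. and Rio, E. (2011). A Bernstein type inequality and moderate deviations for weakly dependent sequences. \textit{Probab. Theory Related Fields} \textbf{151}, 435--474. Statements are quoted from the preprint arXiv:0902.0582.

\item Rio, E. (2000). \textit{Th\'eorie asymptotique des processus al\'eatoires faiblement d\'ependants}. Math\'ematiques et Applications \textbf{31}, Springer.

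\item Xu, H., Guerrier, S., Li, R. and Ke, Y. (2026). On tail-robust autocovariance matrix estimation for high-dimensional and potentially nonstationary time series. arXiv:2609.04418.

\end{list}

\end{document}
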